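\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{\bf The Courant tensor as a Jacobiator\\ and $D/G$-valued moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\TM}{\mathbb{T}M}
\newcommand{\TS}{\mathbb{T}S}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\SPd}[1]{\langle #1\rangle_{\frakd}}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\cyc}{\sum_{\mathrm{cycl}}}
\newcommand{\rhoh}{\widehat{\rho}}
\newcommand{\sigmav}{\overline{\sigma}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
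\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bursztyn and Crainic which
identifies strong Dirac maps into $D/G$ with Hamiltonian quasi-Poisson
spaces. The proof takes place in $TM\oplus T^*M$ and uses only linear
algebra and Cartan calculus. Its main step expresses the Courant tensor
as the Jacobiator of a bracket on $\frakg\oplus C^\infty(M)$ plus an
algebraic term. The quasi-Poisson axioms are the components of this one
formula, so both directions of the theorem follow together.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we give an elementary proof that two descriptions of
Hamiltonian spaces with $D/G$-valued moment maps are equivalent. Both
start from a Manin pair $(\frakd,\frakg)$. The first, due to Alekseev and
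Kosmann-Schwarzbach \cite{AK}, uses a $\frakg$-action and a quasi-Poisson
bivector field. The second, due to Bursztyn and Crainic \cite{BC}, uses a
twisted Dirac structure. Their equivalence is the main theorem of
\cite[Sec.~6.3]{BC}. It extends results of \cite{AKM,BC0,ABM} on the
group-valued moment maps of \cite{AMM}.

The proof in \cite{BC} treats the two directions separately. One rests on
the theory of Lie quasi-bialgebroids and on a density argument. The other
also needs explicit Courant brackets, computed from differential
identities among the splittings. The simplest proof known to us is that of
Bursztyn, Iglesias Ponte and \v{S}evera \cite{BIS}, whose framework is the
one used in recent work such as \cite{MT}. It compares each description
with a third one, a Dirac structure in a product Courant algebroid
supported on the graph of the moment map. The comparison with Dirac maps
uses forward and backward images of Dirac structures with support. The
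comparison with quasi-Poisson spaces is a calculation of brackets in the
product of $TM\oplus T^*M$ with the double of a Lie quasi-bialgebroid; see
\cite{BCS} and \cite[Sec.~4]{IX}.

Our proof needs no third description, and it replaces the two comparisons
by an identity between functions on $M$. The Dirac structure to be studied
is spanned by sections $l(v,f)$, with $v\in\frakg$ and $f\in C^\infty(M)$.
Each of them comes with a vector field $X=v_M+\{f,\cdot\}$ and a function
$\xi:M\to\frakd$. Without any integrability assumption, we show that
\begin{equation}\label{eq:intro}
\SP{\Cour{l_1,l_2},l_3}=\SPd{[\xi_1,\xi_2],\xi_3}
+\cyc X_1\big(\{f_2,f_3\}+(v_2)_Mf_3-(v_3)_Mf_2\big).
\end{equation}
The expression in parentheses is the $C^\infty(M)$-component of the
semidirect bracket on $\frakg\oplus C^\infty(M)$, so the sum is a
Jacobiator. Taking one, two or three of the arguments to be functions
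gives the three quasi-Poisson axioms. No abstract Courant algebroid, Lie
quasi-bialgebroid or Dirac structure with support enters the argument, and
the rank of the moment map plays no role.

Several ingredients come from earlier work. The pointwise correspondence
is due to Alekseev, Bursztyn and Meinrenken \cite[Sec.~1]{ABM}; we include
a short proof. Recording an element $\xi\in\frakd$ alongside a tangent
vector is an idea of \cite{BCS,BIS}. Lemma~\ref{lem:key} is an explicit
form of a known principle, namely that the Courant bracket of \v{S}evera
and Alekseev--Xu on $\frakd\times D/G$ \cite{Se,AX} is natural under
pull-back (cf.\ \cite[Sec.~2]{ABM}, \cite[Sec.~2.2]{BIS},
\cite[Secs.~2.2, 3.1]{LM}). What we contribute is a direct proof of that
lemma by cyclic symmetry, and its use, through \eqref{eq:intro}, as the
only calculation needed for the theorem.

Section~\ref{sec:prelim} collects the definitions. In
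Section~\ref{sec:equiv} we set up the pointwise correspondence, prove the
equivalence theorem, and check that it respects morphisms.

\medskip
\noindent{\bf Notation}: The symbol $\cyc$ denotes the sum over cyclic
permutations of the indices $1,2,3$. Vector fields act on vector-valued
functions componentwise. Lie algebras of Lie groups are defined by
right-invariant vector fields, so that left actions differentiate to Lie
algebra homomorphisms. Sign conventions follow \cite{BC}.

\section{Dirac structures, Manin pairs and Hamiltonian spaces}\label{sec:prelim}

\subsection{Dirac geometry}\label{subsec:dirac}

We equip $\TM=TM\oplus T^*M$ with the pairing
$\SP{(X_1,a_1),(X_2,a_2)}=a_1(X_2)+a_2(X_1)$, and we write $\alpha$ for
$(0,\alpha)$. An \textbf{almost Dirac structure} is a smooth subbundle
$L\subset\TM$ with $L=L^\perp$. Given a closed 3-form $\phi$, we call $L$
a \textbf{$\phi$-twisted Dirac structure} \cite{Cou,SW} if $\Gamma(L)$ is
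closed under
\[
\Cour{(X_1,a_1),(X_2,a_2)}
=([X_1,X_2],\ \Lie_{X_1}a_2-i_{X_2}da_1+i_{X_2}i_{X_1}\phi).
\]
For \emph{arbitrary} sections $l_i=(X_i,a_i)$ of $\TM$, set
\begin{equation}\label{eq:ups}
\Upsilon(l_1,l_2,l_3):=\phi(X_1,X_2,X_3)
+\cyc\Big(a_1([X_2,X_3])+X_1\big(a_2(X_3)\big)\Big).
\end{equation}
This expression is $\mathbb{R}$-trilinear and invariant under cyclic
permutations. Expanding $\Lie_{X_1}a_2$ and $da_1$ gives
\[
\SP{\Cour{l_1,l_2},l_3}=\Upsilon(l_1,l_2,l_3)-X_2\SP{l_1,l_3}.
\]
On sections of an almost Dirac structure $L$ the last term vanishes, and
$\Upsilon$ is the \textbf{Courant tensor} \cite{Cou}. There it is
$C^\infty(M)$-linear in $l_3$, hence, by cyclic symmetry, in each
argument. So $L$ is a Dirac structure if and only if $\Upsilon$ vanishes
on some family of sections spanning $L$.

Let $L$ and $C$ be transversal almost Dirac structures, so that
$C^*\cong L$. Their \textbf{associated bivector field} $\pi$ is given by
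$\pi^\sharp=\pr_{TM}\circ(\pr_{TM}|_C)^*$, where
$\pi^\sharp(\alpha)=\pi(\alpha,\cdot)$. Equivalently,
\begin{equation}\label{eq:biv}
\pi^\sharp(\alpha)=\pr_{TM}(l),\quad
\mbox{where $l$ is the unique element of $L$ with } l-\alpha\in C.
\end{equation}
It is skew-symmetric because
$0=\SP{l-\alpha,l-\alpha}=-2\alpha(\pi^\sharp(\alpha))$.

Let $J:M\to S$ be smooth. For $X\in T_xM$ and $\beta\in T^*_{J(x)}S$, we
say that $(X,J^*\beta)$ is \textbf{$J$-related} to $(dJ(X),\beta)$. This
relation preserves pairings, and it defines the \textbf{forward image} of
a subspace of $\TM_x$ and the \textbf{backward image} of a subspace of
$\TS_{J(x)}$. Given almost Dirac structures $L$ on $M$ and $L_S$ on $S$,
the map $J$ is \textbf{f-Dirac} if $(L_S)_{J(x)}$ is the forward image of
$L_x$ for all $x$. The forward image is isotropic, so it suffices that it
\emph{contain} $(L_S)_{J(x)}$. We call $J$ \textbf{strong} if it is
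f-Dirac and $L\cap\ker(dJ)=0$, where $\ker(dJ)\subset TM\subset\TM$. If,
in addition, $L_S$ and $L$ are Dirac structures twisted by $\phi_S$ and
$J^*\phi_S$, then $J$ is a \textbf{strong Dirac map}.

\subsection{Manin pairs and splittings}

Let $(\frakd,\frakg)$ be a \textbf{Manin pair}: $\frakd$ is a Lie algebra
with a nondegenerate invariant symmetric form $\SPd{\cdot,\cdot}$, and
$\frakg=\frakg^\perp$ is a subalgebra. Let $G\subset D$ be connected Lie
groups integrating the pair, with $G$ closed, and put $S=D/G$. The left
action of $D$ on $S$ gives a homomorphism $\rho_S:\frakd\to\X(S)$. At
$y=aG$, the map $\rho_S:\frakd\to T_yS$ is onto, and its kernel
$\frakk_y=\mathrm{Ad}_a\frakg$ is isotropic.

We fix two independent choices. The first is an \textbf{isotropic
connection}, that is, a form $s\in\Omega^1(S,\frakd)$ with isotropic image
and $\rho_S\circ s=\Id$. We write $s^*\xi=\SPd{s,\xi}\in T^*S$ for
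$\xi\in\frakd$, and set
\begin{equation}\label{eq:phiS}
\phi_S=\tfrac12\SPd{ds,s}+\tfrac16\SPd{[s,s],s}.
\end{equation}
The second is an \textbf{isotropic splitting}, that is, a linear map
$j:\frakg^*\to\frakd$ with isotropic image $\frakh$ and
$\SPd{j\mu,v}=\mu(v)$ for $v\in\frakg$. Thus $\frakd=\frakg\oplus\frakh$.
The splitting defines $F:\frakg\to\wedge^2\frakg$ and
$\chi\in\wedge^3\frakg$ by
\[
F(v)(\mu_1,\mu_2)=\SPd{[j\mu_1,j\mu_2],v},\qquad
\chi(\mu_1,\mu_2,\mu_3)=\SPd{[j\mu_1,j\mu_2],j\mu_3}.
\]

Since $\xi-s\rho_S(\xi)$ lies in the isotropic space $\frakk_y$, we have
$\SPd{\xi,\xi}=2\SPd{s\rho_S(\xi),\xi}$. Hence
\begin{equation}\label{eq:isom}
(\rho_S,s^*):\frakd\longrightarrow\TS_y
\end{equation}
preserves pairings, and it is bijective for dimension reasons. The images
of $\frakg$ and $\frakh$ are transversal almost Dirac structures $L_S$ and
$C_S$ on $S$. The form $\phi_S$ is closed and $L_S$ is a $\phi_S$-twisted
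Dirac structure. We do not need these two facts for the proof, and they
are recovered in Example~\ref{ex:S}.

If $J:(M,L)\to(S,L_S)$ is strong, then for $v\in\frakg$ and $x\in M$ there
is exactly one $\rho_M(v)\in T_xM$ such that
\begin{equation}\label{eq:induced}
dJ(\rho_M(v))=\rho_S(v),\qquad (\rho_M(v),J^*s^*v)\in L.
\end{equation}
By uniqueness it is linear in $v$. We call $\rho_M$ the \textbf{induced
action}; that it is smooth, and an action when $L$ is integrable, will be
part of what we prove.

\subsection{Hamiltonian quasi-Poisson spaces}

A \textbf{moment pair} for a smooth map $J:M\to S$ consists of a linear
map $\rho_M:\frakg\to\X(M)$, also written $v\mapsto v_M$, and a bivector
field $\pi$, such that
\begin{equation}\label{eq:moment}
dJ(v_M)=\rho_S(v),\qquad \pi^\sharp J^*=\rho_M\sigmav,
\quad\mbox{where }\sigmav=(\rho_Sj)^*:T^*S\to\frakg.
\end{equation}
We call $(M,\pi,\rho_M,J)$ a \textbf{Hamiltonian quasi-Poisson
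$\frakg$-space} \cite{AK,BC} if moreover, for all $u,v\in\frakg$,
\begin{equation}\label{eq:qP}
[u_M,v_M]=[u,v]_M,\qquad
\Lie_{v_M}\pi=-\rho_M(F(v)),\qquad
\tfrac12[\pi,\pi]=\rho_M(\chi).
\end{equation}
Here $\rho_M$ is extended to exterior powers. With $\{f,g\}=\pi(df,dg)$,
the Schouten bracket is given by
$\frac12[\pi,\pi](df_1,df_2,df_3)=\cyc\{f_1,\{f_2,f_3\}\}$.

\section{The equivalence of the two descriptions}\label{sec:equiv}

Throughout this section $J:M\to S$ is a smooth map, $\vartheta=J^*s$, and
$\Upsilon$ is formed with $\phi=J^*\phi_S$.

\subsection{The pointwise correspondence}\label{subsec:linear}

We call $(X,\xi)\in T_xM\times\frakd$ \textbf{compatible} if
$dJ(X)=\rho_S(\xi)$, that is, if $\xi-\vartheta(X)\in\frakk_{J(x)}$. For
such a pair we put
\[
e(X,\xi):=(X,\SPd{\vartheta,\xi})\in\TM_x .
\]
These are exactly the elements $J$-related to $(\rho_S(\xi),s^*\xi)$.
Since \eqref{eq:isom} preserves pairings,
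\begin{equation}\label{eq:pair}
\SP{e(X,\xi),e(X',\xi')}=\SPd{\xi,\xi'}.
\end{equation}
The backward image of $C_S$ is
\[
C=\{e(X,\xi)\;|\;(X,\xi)\mbox{ compatible},\ \xi\in\frakh\}.
\]

After transposing its second equation, \eqref{eq:moment} says precisely
that $(v_M,v)$ and $(\pi^\sharp(\alpha),-j\rho_M^*\alpha)$ are compatible
for all $v\in\frakg$ and $\alpha\in T^*M$. So a moment pair defines
\begin{equation}\label{eq:gen}
\rhoh_M(v):=e(v_M,v),\qquad
h(\alpha):=\alpha+e(\pi^\sharp(\alpha),-j\rho_M^*\alpha),
\end{equation}
and
\begin{equation}\label{eq:L}
L:=\{\rhoh_M(v)+h(\alpha)\;|\;v\in\frakg,\ \alpha\in T^*M\}.
\end{equation}
Written out, $\rhoh_M(v)=(v_M,J^*s^*v)$ and
$h(\alpha)=(\pi^\sharp(\alpha),(1-T^*)\alpha)$ with
$T=\rho_Mj^*s\,dJ$. These are the maps of \cite[Sec.~6.3]{BC}.

\begin{proposition}\label{prop:linear}
Formula \eqref{eq:L} is a bijection from moment pairs for $J$ to almost
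Dirac structures $L$ for which $J:(M,L)\to(S,L_S)$ is strong. For any such
$L$, the backward image $C$ is an almost Dirac structure transversal to
$L$. The inverse bijection sends $L$ to its induced action and the
bivector field associated with $L$ and $C$.
\end{proposition}

\begin{proof}
Whether we start from a moment pair or from $L$, at each point we have
compatible pairs $(v_M,v)$, $v\in\frakg$, and hence elements
$\rhoh_M(v)=e(v_M,v)$. By \eqref{eq:pair},
\begin{equation}\label{eq:test}
\SP{e(X,\xi),\rhoh_M(v)}=\SPd{\xi,v},
\end{equation}
and these numbers determine $\xi$ when $\xi\in\frakh$. The bundle map
$TM\times\frakh\to J^*TS$, $(X,\xi)\mapsto dJ(X)-\rho_S(\xi)$, is onto,
because its image contains $\rho_S(\frakg)$ and $\rho_S(\frakh)$. Its
kernel is therefore a smooth bundle of rank $\dim M$. By \eqref{eq:test},
$e$ maps this kernel injectively onto $C$, and $C$ is isotropic by
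\eqref{eq:pair}. So $C$ is an almost Dirac structure. It contains
$\ker(dJ)$, as the set of elements with $\xi=0$.

Start from a moment pair and define $L$ by \eqref{eq:L}. By
\eqref{eq:pair}, the $\rhoh_M(v)$ are mutually orthogonal, and
\[
\SP{\rhoh_M(v),h(\alpha)}=\alpha(v_M)-\SPd{v,j\rho_M^*\alpha}=0,\qquad
\SP{h(\alpha),h(\alpha)}=2\pi(\alpha,\alpha)=0.
\]
So $L\subset L^\perp$. If $e(X,\xi)\in C\cap L^\perp$, then $\xi=0$ by
\eqref{eq:test}, and pairing with the $h(\alpha)$ gives $X=0$. Thus
$L^\perp$ has dimension at most $\dim M$, which forces $L=L^\perp$ and
$L\cap C=0$. Being the image of a bundle map of constant rank, $L$ is
smooth. The map $J$ is f-Dirac because $\rhoh_M(v)\in L$, and it is strong
because $\ker(dJ)\subset C$. The induced action is $\rho_M$. Since
$h(\alpha)-\alpha\in C$, the associated bivector field is $\pi$ by
\eqref{eq:biv}.

Now start from $L$, with its induced action, so that $\rhoh_M(v)\in L$. An
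element of $L\cap C$ has $\xi=0$ by \eqref{eq:test}, so it lies in
$L\cap\ker(dJ)=0$. Hence $L\cong C^*$, and \eqref{eq:test} exhibits
$\rhoh_M(v)$ as a smooth section of $C^*$; thus $\rho_M$ is smooth. Let
$\pi$ be the bivector field associated with $L$ and $C$. By
\eqref{eq:biv}, for each $\alpha\in T^*M$ the bundle $L$ contains an
element $\alpha+e(\pi^\sharp(\alpha),\xi)$ with $\xi\in\frakh$. Pairing it
with $\rhoh_M(v)$ gives $\alpha(v_M)+\SPd{\xi,v}=0$, so
$\xi=-j\rho_M^*\alpha$. Therefore $(\rho_M,\pi)$ is a moment pair and
$h(\alpha)\in L$. So $L$ contains the almost Dirac structure \eqref{eq:L},
and the two are equal.
\end{proof}

\subsection{The equivalence theorem}

\begin{theorem}[Bursztyn--Crainic]\label{thm:main}
Fix an isotropic connection $s$ and an isotropic splitting $j$.
\begin{enumerate}
\item[i)] For a strong Dirac map $J:(M,L)\to(S,L_S)$, the backward image
$C$ of $C_S$ is a smooth almost Dirac structure transversal to $L$. The
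induced action $\rho_M$ and the bivector field $\pi$ associated with $L$
and $C$ make $(M,\pi,\rho_M,J)$ a Hamiltonian quasi-Poisson
$\frakg$-space.
\item[ii)] For a Hamiltonian quasi-Poisson $\frakg$-space
$(M,\pi,\rho_M,J)$, formula \eqref{eq:L} defines a $J^*\phi_S$-twisted
Dirac structure $L$, and $J:(M,L)\to(S,L_S)$ is a strong Dirac map.
\end{enumerate}
The two constructions are mutually inverse.
\end{theorem}

The proof uses one lemma, which involves neither $j$ nor $\pi$.

\begin{lemma}\label{lem:key}
Let $X_i\in\X(M)$ and $\xi_i\in C^\infty(M,\frakd)$, $i=1,2,3$, be
compatible at every point, and let $e_i=e(X_i,\xi_i)$. Then
\begin{equation}\label{eq:key}
\Upsilon(e_1,e_2,e_3)=\SPd{[\xi_1,\xi_2],\xi_3}+\cyc\SPd{X_1\xi_2,\xi_3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_a\in\X(S)$ be the images under $\rho_S$ of a basis of $\frakd$.
Compatibility means that $X_i(J^*g)=\sum_a\xi_i^a\,J^*(b_ag)$ for all
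$g\in C^\infty(S)$. Applying this twice gives
\[
[X_1,X_2](J^*g)=\sum_a(X_1\xi_2^a-X_2\xi_1^a)\,J^*(b_ag)
+\sum_{a,c}\xi_1^a\xi_2^c\,J^*([b_a,b_c]g).
\]
As $\rho_S$ is a homomorphism, the pair
\begin{equation}\label{eq:brk}
\big([X_1,X_2],\ [\xi_1,\xi_2]+X_1\xi_2-X_2\xi_1\big)
\end{equation}
is compatible.

Both sides of \eqref{eq:key} are cyclically symmetric and additive in each
pair $(X_i,\xi_i)$. Every compatible pair is a sum of two compatible pairs,
\[
(X,\xi)=(X,\vartheta(X))+(0,\xi-\vartheta(X)).
\]
So it is enough to treat the following two cases.

\smallskip
\emph{Case 1: $\xi_i=\vartheta(X_i)$ for all $i$.} Since $\vartheta$ is
isotropic, $e_i=(X_i,0)$, and the left side of \eqref{eq:key} is
$J^*\phi_S(X_1,X_2,X_3)$. By \eqref{eq:phiS} this equals
\[
\tfrac12\cyc\SPd{X_1\xi_2-X_2\xi_1-\vartheta([X_1,X_2]),\,\xi_3}
+\SPd{[\xi_1,\xi_2],\xi_3}.
\]
Isotropy also gives $\SPd{\vartheta([X_1,X_2]),\xi_3}=0$ and
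$-\SPd{X_2\xi_1,\xi_3}=\SPd{X_2\xi_3,\xi_1}$, so we obtain the right side.

\smallskip
\emph{Case 2: $X_3=0$.} Only two terms of \eqref{eq:ups} survive:
\[
\Upsilon(e_1,e_2,e_3)=\SPd{\vartheta([X_1,X_2]),\xi_3}
+X_2\SPd{\vartheta(X_1),\xi_3}.
\]
Here $\xi_3(x)$ lies in the isotropic space $\frakk_{J(x)}$, so
$\SPd{\vartheta(X),\xi_3}=\SPd{\xi,\xi_3}$ for every compatible pair
$(X,\xi)$. Using this for \eqref{eq:brk} and for $(X_1,\xi_1)$, we get
\begin{align*}
\Upsilon(e_1,e_2,e_3)
&=\SPd{[\xi_1,\xi_2]+X_1\xi_2-X_2\xi_1,\,\xi_3}+X_2\SPd{\xi_1,\xi_3}\\
&=\SPd{[\xi_1,\xi_2],\xi_3}+\SPd{X_1\xi_2,\xi_3}+\SPd{X_2\xi_3,\xi_1},
\end{align*}
which is the right side of \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\rho_M,\pi)$ be a moment pair and let $L$ be given by \eqref{eq:L}.
By Proposition~\ref{prop:linear}, all that remains is to show that
$\Upsilon$ vanishes on $L$ if and only if \eqref{eq:qP} holds.

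For $v_i\in\frakg$ and $f_i\in C^\infty(M)$, consider
$l_i=\rhoh_M(v_i)+h(df_i)=e(X_i,\xi_i)+df_i$, where
\[
X_i=(v_i)_M+\{f_i,\cdot\},\qquad \xi_i=v_i-j\rho_M^*df_i.
\]
In \eqref{eq:ups}, the terms $df_i$ contribute
\[
\cyc\big([X_2,X_3]f_1+X_1X_3f_2\big)=\cyc X_1X_2f_3,
\]
and Lemma~\ref{lem:key} gives the rest. Since $v_2$ is constant and
$\frakh$ is isotropic, we have
$\SPd{X_1\xi_2,\xi_3}=-X_1\big((v_3)_Mf_2\big)$. Hence
\begin{equation}\label{eq:master}
\Upsilon(l_1,l_2,l_3)=\SPd{[\xi_1,\xi_2],\xi_3}
+\cyc X_1\big(\{f_2,f_3\}+(v_2)_Mf_3-(v_3)_Mf_2\big).
\end{equation}
Taking one of $v_i$, $f_i$ to be zero in each argument, we read off
\begin{align*}
\Upsilon(\rhoh_M(u),\rhoh_M(v),\rhoh_M(w))&=\SPd{[u,v],w}=0,\\[3pt]
\Upsilon(\rhoh_M(u),\rhoh_M(v),h(df))&=-[u,v]_Mf+u_Mv_Mf-v_Mu_Mf\\
&=\big([u_M,v_M]-[u,v]_M\big)f,\\[3pt]
\Upsilon(\rhoh_M(v),h(df),h(dg))
&=F(v)(\rho_M^*df,\rho_M^*dg)+v_M\{f,g\}-\{f,v_Mg\}-\{v_Mf,g\}\\
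&=\big(\Lie_{v_M}\pi+\rho_M(F(v))\big)(df,dg),\\[3pt]
\Upsilon(h(df_1),h(df_2),h(df_3))
&=-\chi(\rho_M^*df_1,\rho_M^*df_2,\rho_M^*df_3)+\cyc\{f_1,\{f_2,f_3\}\}\\
&=\big(\tfrac12[\pi,\pi]-\rho_M(\chi)\big)(df_1,df_2,df_3).
\end{align*}
The sections $\rhoh_M(v)$ and $h(df)$ span $L$, and up to cyclic
permutation every triple of them appears in this list. So $\Upsilon$
vanishes on $L$ exactly when the three equations \eqref{eq:qP} hold.
\end{proof}

\subsection{Morphisms and further remarks}

The theorem gives an isomorphism of Hamiltonian categories. A morphism
from $J:M\to S$ to $J':M'\to S$ is a smooth map $\varphi:M\to M'$ with
$J'\circ\varphi=J$ and one further property. On the Dirac side it must be
f-Dirac. On the quasi-Poisson side it must be $\frakg$-equivariant and
satisfy $\varphi_*\pi=\pi'$, as in \cite[Sec.~6.1]{BC} and
\cite[Sec.~3.2]{BIS}.

\begin{corollary}
Under the correspondence of Theorem~\ref{thm:main}, the two notions of
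morphism agree. The resulting isomorphism of categories matches the spaces
in which $L$ is the graph of a 2-form with those in which
$TM=\rho_M(\frakg)+\pi^\sharp(T^*M)$.
\end{corollary}

\begin{proof}
Suppose that $J'\circ\varphi=J$. Then $\vartheta=\varphi^*\vartheta'$, so
the elements $\varphi$-related to $\alpha+e'(X',\xi)$ are the
$\varphi^*\alpha+e(X,\xi)$ with $d\varphi(X)=X'$.

If $\varphi$ is equivariant and $\varphi_*\pi=\pi'$, it follows that
$\rhoh_M(v)$ is related to $\rhoh_{M'}(v)$ and $h(\varphi^*\alpha)$ to
$h'(\alpha)$. So $\varphi$ is f-Dirac.

Conversely, let $\varphi$ be f-Dirac. Some $e(X,v)\in L$ is related to
$\rhoh_{M'}(v)$, and $X=v_M$ by \eqref{eq:induced}. Hence
$d\varphi(v_M)=v_{M'}$. Likewise, some $\varphi^*\alpha+e(X,\xi)\in L$
with $\xi\in\frakh$ is related to $h'(\alpha)$, and
$X=\pi^\sharp(\varphi^*\alpha)$ by \eqref{eq:biv}. Hence
$\varphi_*\pi=\pi'$.

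The last assertion holds because
$\pr_{TM}(L)=\rho_M(\frakg)+\pi^\sharp(T^*M)$ by \eqref{eq:L}.
\end{proof}

\begin{example}\label{ex:S}
Take $M=S$ and $J=\Id$. The compatibility of \eqref{eq:brk}, applied to
pairs $(X,s(X))$, says that $R=ds+\frac12[s,s]$ takes values in the
isotropic spaces $\frakk_y$. So $d\phi_S=\frac12\SPd{R,R}=0$.
Lemma~\ref{lem:key}, with constant $\xi_i\in\frakg$, shows that $\Upsilon$
vanishes on $L_S$. Thus $L_S$ is a $\phi_S$-twisted Dirac structure.
Theorem~\ref{thm:main} then shows that $\pi_S^\sharp=\rho_S\sigmav$ makes
$S$ a Hamiltonian quasi-Poisson space, a result of \cite{AK}.
\end{example}

\begin{remark}
The groups $D$ and $G$ were used only to obtain a transitive
$\frakd$-action on $S$ with lagrangian stabilizers. The proof therefore
applies unchanged to all the moment map targets of \cite{MT}. The
extension of the theorem to Manin pairs over manifolds, proved in
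\cite{BIS}, is not treated here.
\end{remark}

\end{document}
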